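\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\DP}{\operatorname{DP}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\outeras}{\xrightarrow{\,as*\,}}

\title{The Bernstein--von Mises theorem for the Dirichlet process\\ by a moment recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ray and van der Vaart that the Laplace transforms of the Dirichlet process posterior have Gaussian limits, uniformly over a Glivenko--Cantelli class. The posterior moments satisfy a small perturbation of the recursion for Gaussian moments, and one induction turns this into an explicit bound on the Laplace transform. The proof needs only a second moment of the envelope. For the Bayesian bootstrap and for bounded classes it gives convergence on the whole real line.
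\end{abstract}

\section{Results}

Let $Z_1,Z_2,\ldots$ be independent observations with law $P_0$ on a measurable space $(\X,\mathcal A)$, and write $\PP_n$ for the empirical measure of the first $n$. Fix a finite measure $\nu$ on $\X$, possibly zero, with total mass $|\nu|$. Given the observations, let $P_n\sim\DP(\nu+n\PP_n)$. This is the posterior for the prior $\DP(\nu)$, or the Bayesian bootstrap if $\nu=0$. We write $\E_Z$ for expectation given $Z_1,\ldots,Z_n$, and put
\[
\s_g^2=P_0(g-P_0g)^2,\qquad \s_{n,g}^2=\PP_n(g-\PP_ng)^2 .
\]
The purpose of the note is a simple proof of the following form of Theorem~1 of Ray and van der Vaart \cite{RV}.

\begin{theorem}\label{thm}
Let $\G$ be a $P_0$-Glivenko--Cantelli class of measurable functions $g:\X\to\R$. Assume that it has a measurable envelope $G$ with $P_0G^2<\infty$ and $\nu e^{r^2G^2}<\infty$ for some $r>0$. Then, for every $t\in(-r,r)$,
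\begin{equation}\label{main}
\sup_{g\in\G}\Bigl|\E_Z e^{t\sqrt n(P_ng-\PP_ng)}-e^{t^2\s_g^2/2}\Bigr|\outeras0 .
\end{equation}
\end{theorem}

The notation $S_n\outeras0$ means that $|S_n|$ has measurable majorants that tend to zero almost surely. The Glivenko--Cantelli property is $\sup_{g\in\G}|\PP_ng-P_0g|\outeras0$. No measurability of the suprema is assumed.

In \cite{RV} the assertion \eqref{main} is obtained for $t$ near $0$, assuming that $P_0G^{2+\delta}<\infty$ for some $\delta>0$ and that $\nu e^{uG}\le Ce^{cu^2}$ for all $u>0$. By Markov's inequality with $u=x/(2c)$, the second assumption gives $\nu(G>x)\le Ce^{-x^2/(4c)}$, and hence $\nu e^{r^2G^2}<\infty$ for every $r<1/(2\sqrt c)$. Thus Theorem~\ref{thm} contains their theorem, with $\delta=0$ allowed and with the neighbourhood $|t|<1/(2\sqrt c)$.

We deduce the theorem from an inequality for one function and one fixed sample.

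\begin{proposition}\label{prop}
Fix $Z_1,\ldots,Z_n$ and a measurable $f:\X\to\R$ with $\PP_nf=0$ and $\nu e^{f^2/2}<\infty$. Set
\[
v=\PP_nf^2,\qquad \e=\max_{i\le n}\frac{|f(Z_i)|}{\sqrt n},\qquad
\eta=\frac{\nu e^{f^2/2}}{\sqrt n}+v\Bigl(\e+\frac{|\nu|+2}{n}\Bigr).
\]
If $\e\le1$ and $2\eta e^{v/2}\le1$, then
\[
\Bigl|\E_Ze^{s\sqrt nP_nf}-e^{s^2v/2}\Bigr|\le\frac{2\eta e^{v}}{1-|s|},\qquad |s|<1 .
\]
\end{proposition}

The idea is as follows. The Taylor coefficients $\gamma_k$ of $e^{s^2v/2}$ satisfy $k\gamma_k=v\gamma_{k-2}$. Those of the posterior Laplace transform also satisfy a linear recursion, and after division by $k$ the two recursions differ by at most $\eta$, \emph{for all $k$ at once}. It follows that all the coefficients agree up to $2\eta e^v$, and it remains to sum a geometric series.

\begin{remark}\label{rem:gc}
The Glivenko--Cantelli property is used only to obtain $\sup_g|\s_{n,g}^2-\s_g^2|\outeras0$. For this we quote, as does \cite{RV}, the preservation theorem of van der Vaart and Wellner \cite{VW}. Every proof must establish this convergence of variances. Indeed, \eqref{empirical} below holds for any class with an envelope as in the theorem, and shows that the convergence is equivalent to \eqref{main} at any one $t$ with $0<|t|<r$.
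\end{remark}

\begin{remark}\label{rem:range}
If $\nu=0$ or $G$ is bounded, then $r$ is arbitrary and \eqref{main} holds for all real $t$. In general $t$ has to be restricted, as a variant of the argument for Lemma~6(iii) of \cite{RV} shows. Take $\nu=N(0,1)$ and $g(x)=|x|$, and keep only the first term in the representation \eqref{seth} below, on the event $W>1/2$. For $t>0$ this gives
\[
\E_Ze^{t\sqrt n(P_ng-\PP_ng)}\ge\frac{2^{-(n+1)}}{n+1}\,e^{nt^2/8-t\sqrt n\,\PP_ng},
\]
which tends to infinity almost surely if $t^2>8\log2$.
\end{remark}

Weak convergence of the posterior process goes back to Lo \cite{Lo}; see James \cite{James} for Donsker classes. The proof of \eqref{main} in \cite{RV} splits the posterior into a prior part and a weighted bootstrap part. It obtains uniform weak convergence from a quantitative central limit theorem. It then passes to Laplace transforms by bounding exponential moments of the two parts, with beta integrals for the first, and gamma tail bounds and Orlicz norm inequalities for the second. The weak convergence step was later adapted in \cite[Appendix~C]{Yiu}. None of these steps is needed here.

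The recursion we start from is known. Its derivation from Sethuraman's distributional equation \cite{Seth} follows Hjort \cite[Section~3.2]{Hjort} and Hjort and Ongaro \cite{HO}. The method of moments was used by Hu and Zhang \cite{HZ} for central limit theorems for stick-breaking priors, and a moment recursion was used by Skorski \cite{Sk} for exponential bounds on the beta distribution. One-sided bounds on Laplace transforms of Dirichlet means are given in \cite{Per}. Comparing with the Gaussian recursion amounts to Stein's method with monomials as test functions; Rosa \cite{Rosa} applies Stein's method to Bernstein--von Mises theorems in dominated models. What we add is the estimate \eqref{key}, uniform in the order of the moment, and its use to prove \eqref{main}.

\subsection*{The case $\X=\R$}

For functions of bounded variation, Proposition~1 of \cite{RV} extends \eqref{main} to all $t$ by coupling the posterior with Brownian bridges. This extension is a special case of Theorem~\ref{thm}, so no coupling is required for it.

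\begin{corollary}\label{cor}
If $\G$ consists of right-continuous functions on $\R$ of total variation at most $K<\infty$, then \eqref{main} holds for all $t\in\R$.
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm}}

Apply Proposition~\ref{prop} with $f=r(g-\PP_ng)$ and $s=t/r$, so that $s^2v=t^2\s_{n,g}^2$. For every $g\in\G$ we have
\[
v\le v_n:=r^2\PP_nG^2,\qquad \e\le\e_n:=2r\max_{i\le n}\frac{G(Z_i)}{\sqrt n},\qquad \frac{f^2}2\le r^2G^2+v_n ,
\]
and therefore
\[
\eta\le\eta_n:=\frac{e^{v_n}\,\nu e^{r^2G^2}}{\sqrt n}+v_n\Bigl(\e_n+\frac{|\nu|+2}{n}\Bigr).
\]
These bounds are measurable and free of $g$. By the strong law, $v_n\to r^2P_0G^2$ almost surely. Since $P_0G^2<\infty$, the Borel--Cantelli lemma gives $G(Z_n)/\sqrt n\to0$, and hence $\e_n\to0$ and $\eta_n\to0$, almost surely. So with probability one the measurable conditions $\e_n\le1$ and $2\eta_ne^{v_n/2}\le1$ hold for all large $n$. When they hold, the proposition bounds the following supremum by $2\eta_ne^{v_n}/(1-|t|/r)$. We conclude that
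\begin{equation}\label{empirical}
\sup_{g\in\G}\Bigl|\E_Ze^{t\sqrt n(P_ng-\PP_ng)}-e^{t^2\s_{n,g}^2/2}\Bigr|\outeras0 .
\end{equation}

It remains to replace $\s_{n,g}^2$ by $\s_g^2$. The preservation theorem \cite[Theorem~3]{VW} states that if $\G$ is $P_0$-Glivenko--Cantelli with integrable envelope and $\varphi:\R\to\R$ is continuous, then $\{\varphi\circ g:g\in\G\}$ is $P_0$-Glivenko--Cantelli, provided it has an integrable envelope. This applies to $\varphi(x)=x^2$, with envelope $G^2$, and so
\[
\sup_g|\s_{n,g}^2-\s_g^2|\le\sup_g|(\PP_n-P_0)g^2|+(\PP_nG+P_0G)\sup_g|(\PP_n-P_0)g|\outeras0 .
\]
Both variances are at most $\PP_nG^2+P_0G^2$, which is almost surely bounded in $n$. As the exponential function is Lipschitz on bounded intervals, \eqref{main} follows from \eqref{empirical}.\qed

\subsection{Proof of Proposition~\ref{prop}}

Write $\alpha=\nu+n\PP_n$ and $N=|\nu|+n$, and set
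\[
X=\sqrt nP_nf,\qquad a_k=\frac{\E_ZX^k}{k!}\quad(k\ge0),\qquad a_{-1}=0 .
\]
Since $x^{2j}/j!\le e^{x^2}$, we have
\begin{equation}\label{numoments}
\nu|f|^j\le\sqrt{j!}\;\nu e^{f^2/2},\qquad j\ge0 .
\end{equation}
In particular $X$ has all moments, because $\E_Z|P_nf|^k\le\E_ZP_n|f|^k=\alpha|f|^k/N$ by Jensen's inequality.

We first derive the recursion. Sethuraman's equation \cite{Seth} states that if $P\sim\DP(\alpha)$, $W\sim\Beta(1,N)$ and $\theta\sim\alpha/N$ are independent, then
\begin{equation}\label{seth}
W\delta_\theta+(1-W)P\sim\DP(\alpha).
\end{equation}
Thus $X$ has the same law as $W\sqrt nf(\theta)+(1-W)X$, with $W,\theta,X$ independent. Expand the $k$th power of this sum, and insert $\E f(\theta)^j=\alpha f^j/N$ and the beta integral
\[
\E W^j(1-W)^{k-j}=\frac{N\,j!}{(N+k)(N+k-1)\cdots(N+k-j)} .
\]
The result is
\[
(N+k)\,a_k=\sum_{j=0}^kw_{j,k}\,\frac{\alpha f^j}{n^{j/2}}\,a_{k-j},\qquad w_{j,k}=\prod_{i=1}^j\frac n{N+k-i}.
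\]
The term $j=0$ is $Na_k$. Cancelling it and writing out $\alpha$, we obtain
\begin{equation}\label{rec}
ka_k=\sum_{j=1}^kw_{j,k}\Bigl(\frac{\nu f^j}{n^{j/2}}+\frac{\PP_nf^j}{n^{j/2-1}}\Bigr)a_{k-j},\qquad k\ge1 .
\end{equation}

Next we bound the coefficients. The denominators in $w_{j,k}$, in increasing order, are at least $n,n+1,\ldots,n+j-1$, and $n+i-1\ge\max(n,i)\ge\sqrt{ni}$. Hence
\[
w_{j,k}\le1\qquad\text{and}\qquad w_{j,k}\le\prod_{i=2}^j\sqrt{\frac ni}=\sqrt{\frac{n^{j-1}}{j!}} .
\]
By the second bound and \eqref{numoments}, the contribution of the prior to every coefficient satisfies
\[
w_{j,k}\frac{|\nu f^j|}{n^{j/2}}\le\frac{\nu e^{f^2/2}}{\sqrt n}.
\]
The contribution of the data is $0$ for $j=1$. For $j\ge3$ it is at most $v\e^{j-2}\le v\e$ in absolute value. For $j=2$, which requires $k\ge2$, it equals $w_{2,k}v$, where
\[
0\le1-w_{2,k}\le\sum_{i=1}^2\Bigl(1-\frac n{N+k-i}\Bigr)\le\frac{2(|\nu|+k)}n\le k\,\frac{|\nu|+2}n .
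\]
As there are $k$ terms in \eqref{rec}, these estimates add up to
\begin{equation}\label{key}
\Bigl|a_k-\frac vk\,a_{k-2}\Bigr|\le\eta\max_{0\le i<k}|a_i|,\qquad k\ge1 .
\end{equation}

By Lemma~\ref{lem} below, every $a_k$ is within $2\eta e^v$ of the $k$th Taylor coefficient $\gamma_k$ of $e^{s^2v/2}$. In particular the $a_k$ are bounded, so for $|s|<1$,
\[
\E_Ze^{|sX|}\le2\,\E_Z\cosh(sX)=2\sum_{k\ge0}a_{2k}s^{2k}<\infty .
\]
We may therefore take expectations term by term in the exponential series, and find
\[
\bigl|\E_Ze^{sX}-e^{s^2v/2}\bigr|\le\sum_{k\ge0}|a_k-\gamma_k|\,|s|^k\le\frac{2\eta e^v}{1-|s|}.
\]
This is the assertion of the proposition.\qed

\begin{lemma}\label{lem}
Let $v,\eta\ge0$ with $2\eta e^{v/2}\le1$, and write $e^{s^2v/2}=\sum_{k\ge0}\gamma_ks^k$. If real numbers $a_{-1}=0,\ a_0=1,\ a_1,a_2,\ldots$ satisfy \eqref{key}, then $|a_k-\gamma_k|\le2\eta e^v$ for all $k\ge0$.
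\end{lemma}

\begin{proof}
The $\gamma_k$ are nonnegative, with $\gamma_0=1$ and $\gamma_k=(v/k)\gamma_{k-2}$ for $k\ge1$, where $\gamma_{-1}=0$. Put $\lambda=2\eta e^{v/2}\le1$ and $S_k=\sum_{i\le k}\gamma_i\le e^{v/2}$. It suffices to show that $|a_k-\gamma_k|\le\lambda S_k$, which is clear for $k=-1,0$. Suppose that it holds for all indices below $k\ge1$. Then $|a_i|\le\gamma_i+S_i\le2e^{v/2}$ for $i<k$, and \eqref{key} gives
\[
|a_k-\gamma_k|\le\lambda+\frac vk|a_{k-2}-\gamma_{k-2}|\le\lambda\Bigl(1+\sum_{i=2}^k\frac vk\gamma_{i-2}\Bigr)\le\lambda S_k ,
\]
because $(v/k)\gamma_{i-2}\le(v/i)\gamma_{i-2}=\gamma_i$ for $2\le i\le k$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

Adding a constant to $g$ does not affect \eqref{main}, so we may assume that $g(x)=\mu_g(-\infty,x]$ for a signed measure $\mu_g$ of total variation at most $K$. Then $G=K$ is an envelope. By Fubini's theorem,
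\[
|(\PP_n-P_0)g|=\Bigl|\int(\PP_n-P_0)[y,\infty)\,d\mu_g(y)\Bigr|\le K\sup_{y\in\R}\bigl|(\PP_n-P_0)[y,\infty)\bigr| .
\]
The right side is measurable and tends to zero almost surely, by the classical Glivenko--Cantelli theorem. Hence Theorem~\ref{thm} applies with every $r>0$.\qed

\begin{thebibliography}{99}

\bibitem{Hjort}
Hjort, N.~L. Bayesian analysis for a generalised Dirichlet process prior. Research report, University of Oslo (2000). arXiv:2604.17160.

\bibitem{HO}
Hjort, N.~L., and Ongaro, A. Exact inference for random Dirichlet means. \emph{Stat. Inference Stoch. Process.} 8 (2005), 227--254.

\bibitem{HZ}
Hu, Y., and Zhang, J. Functional central limit theorems for stick-breaking priors. arXiv:2011.10138 (2020).

\bibitem{James}
James, L.~F. Large sample asymptotics for the two-parameter Poisson--Dirichlet process. arXiv:0708.4294 (2007).

\bibitem{Lo}
Lo, A.~Y. Weak convergence for Dirichlet processes. \emph{Sankhy\=a Ser. A} 45 (1983), 105--111.

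\bibitem{Per}
Perrault, P., Belomestny, D., M\'enard, P., Moulines, \'E., Naumov, A., Tiapkin, D., and Valko, M. A new bound on the cumulant generating function of Dirichlet processes. arXiv:2409.18621 (2024).

\bibitem{RV}
Ray, K., and van der Vaart, A. On the Bernstein--von Mises theorem for the Dirichlet process. \emph{Electron. J. Stat.} 15 (2021), 2224--2246. arXiv:2008.01130.

\bibitem{Rosa}
Rosa, P. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939 (2026).

\bibitem{Seth}
Sethuraman, J. A constructive definition of Dirichlet priors. \emph{Statist. Sinica} 4 (1994), 639--650.

\bibitem{Sk}
Skorski, M. Bernstein-type bounds for beta distribution. arXiv:2101.02094 (2021).

\bibitem{VW}
van der Vaart, A., and Wellner, J.~A. Preservation theorems for Glivenko--Cantelli and uniform Glivenko--Cantelli classes. In \emph{High Dimensional Probability II}, Birkh\"auser, Boston (2000), 115--133.

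\bibitem{Yiu}
Yiu, A., Fong, E., Holmes, C., and Rousseau, J. Semiparametric posterior corrections. arXiv:2306.06059 (2023).

\end{thebibliography}

\end{document}
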